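# A short proof of the large-volume-viscosity limit for the compressible FENE dumbbell model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Wu, Yao and Yu proved global existence, decay and an incompressible limit for the compressible FENE dumbbell model on $\mathbb T^3$ with large volume viscosity. Their proof couples four time-weighted energy functionals. We replace these by two differential inequalities, which combine into one Lyapunov function without time weights. One further estimate gives the incompressible limit. The argument uses only textbook tools and improves the decay and convergence rates.

## 1. Introduction

### 1.1 The model

Fix $\mu>0$, $k>0$ and an integer $m\ge3$. Let $B\subset\mathbb R^3$ be the unit ball, and let $M$ be the probability density on $B$ proportional to $(1-|R|^2)^k$. Put
$$L^2_M=L^2(B,M\,dR),\qquad V=\{\phi\in L^2_M:\nabla_R\phi\in L^2_M\}.$$
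On $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$, write $\bar f$ for the mean of $f$, and set $\mathbb Q=\nabla\Delta^{-1}\operatorname{div}$ and $\mathbb P=I-\mathbb Q$. The large parameter is $\nu=2\mu+\lambda$, and the viscous operator is
$$A=-\mu\Delta-(\mu+\lambda)\nabla\operatorname{div}=-\mu\Delta\mathbb P-\nu\Delta\mathbb Q .$$

Write the density as $\rho=1+\eta$, the pressure as $p=\rho^3/3$, and the polymer distribution as $M(1+g)$. The compressible FENE system is
$$\partial_t\eta+\operatorname{div}(\rho u)=0,\tag{1}$$
$$\rho(\partial_tu+u\cdot\nabla u)+Au+\nabla p=\operatorname{div}\tau(g),\qquad \tau(g)=-\int_B g\,\nabla_RM\otimes R\,dR,\tag{2}$$
$$\int_B\Big[(\partial_tg+u\cdot\nabla g)\phi+\nabla_Rg\cdot\nabla_R\phi-(1+g)(\nabla u\,R)\cdot\nabla_R\phi\Big]M\,dR=0\quad\text{for all }\phi\in V.\tag{3}$$
Equation (3) is the Fokker–Planck equation with its no-flux boundary condition. Taking $\phi=1$ shows that the normalization $\int_B gM\,dR=0$ is preserved, and we always impose it. The incompressible system is
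$$\partial_tv+\mathbb P(v\cdot\nabla v)-\mu\Delta v=\mathbb P\operatorname{div}\tau(h),\qquad \operatorname{div}v=0,\qquad (v,h)\text{ satisfies (3)}.\tag{4}$$

We use the norms $\|f\|_\ell^2=\sum_\xi(1+|\xi|^2)^\ell|\hat f(\xi)|^2$, with inner products $\langle\cdot,\cdot\rangle_\ell$. For functions of $(x,R)$, the modulus is the $L^2_M$ norm and $H^\ell$ means $H^\ell(\mathbb T^3;L^2_M)$. The unknown of [7] is $\psi=Mg$. Its norms $\|\psi\|_{\ell,\mathcal L^2}$ and $\|\psi\|_{\ell,\dot{\mathcal H}^1}$ are equivalent to $\|g\|_\ell$ and $\|\nabla_Rg\|_\ell$.

A *solution* has $\rho>0$ and, for every finite $T$,
$$\eta,u,g\in C([0,T];H^m),\qquad \nabla u,\nabla_Rg\in L^2(0,T;H^m).$$
Constants $c,C>0$ depend only on $m,\mu,k$ unless stated otherwise. The hypotheses on the data are those of [7]:
$$\begin{gathered}\bar\eta_0=0,\qquad \overline{\rho_0u_0}=0,\qquad \int_Bg_0M\,dR=0,\\ \|u_0\|_m+\sqrt\nu\,\|\mathbb Qu_0\|_m+\sqrt\nu\,\|\eta_0\|_m+\|g_0\|_m\le\varepsilon.\end{gathered}\tag{H}$$
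For the limit, the data of (4) satisfy
$$\operatorname{div}v_0=0,\qquad\|v_0\|_m\le\varepsilon,\qquad \|\mathbb P(\rho_0u_0)-v_0\|_{m-1}\le\varepsilon\nu^{-1/2},\qquad h_0=g_0.\tag{H$'$}$$

### 1.2 Previous results

Small global solutions are due to Masmoudi [11] for the incompressible model, and to Luo, Luo and Yin [10] for the compressible model in the whole space with fixed viscosities. Without polymers, Danchin and Mucha [3] justified the large-volume-viscosity limit, and Danchin and Wang [4] proved decay on $\mathbb T^2$ on the two time scales $1$ and $\nu$.

For (1)–(3), the best result and the only proof I know are those of Gao, Wu, Yao and Yu [7]. For small fixed $\delta,\tilde c>0$, they use the weights
$$a=(1+\delta t)^2,\quad b=\nu(1+\delta t)\quad(t\le\nu),\qquad a=b=C_\delta\nu^2e^{2\tilde ct/\nu}\quad(t>\nu).$$
Their Theorem 1.1 states that, for small $\varepsilon$ and large $\nu$, (H) yields a unique global solution with
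$$\begin{aligned}
\sup_t e^{2\tilde ct/\nu}\big(\|u\|_m^2+\nu\|\mathbb Qu\|_m^2+\nu\|\eta\|_m^2\big)&\le C\varepsilon^2,\\
\int_0^\infty e^{2\tilde ct/\nu}\big(\|\eta\|_m^2+\|u\|_{m+1}^2+\nu^2\|\mathbb Qu\|_{m+1}^2\big)dt&\le C\varepsilon^2,\\
\sup_t a\big(\|\mathbb P(\rho u)\|_{m-1}^2+\|g\|_{m-1}^2\big)+\int_0^\infty a\big(\|\mathbb P(\rho u)\|_m^2+\|\nabla_Rg\|_{m-1}^2\big)dt&\le C\varepsilon^2.
\end{aligned}\tag{5}$$
Their Theorem 1.2 states that, if also (H′) holds and $\bar v_0=\overline{\mathbb Pu_0}$, then
$$\|\mathbb P(\rho u)-v\|_{m-1}^2+\|g-h\|_{m-1}^2\le C/b(t).\tag{6}$$

### 1.3 What is new

We give a simpler proof of the following stronger statements.

**Theorem 1.** *There are $\varepsilon_0,\nu_0,\gamma,C>0$, depending only on $m,\mu,k$, with the following property. If $\nu\ge\nu_0$ and (H) holds with $\varepsilon\le\varepsilon_0$, then (1)–(3) has a unique global solution. With $\omega(t)=\min\{e^{\gamma t},\nu^2e^{t/(2\nu)}\}$, it satisfies*
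$$\nu\|\eta(t)\|_m^2+\nu\|\mathbb Qu(t)\|_m^2\le C\varepsilon^2e^{-t/\nu},\tag{7}$$
$$\|u(t)\|_m^2+\|g(t)\|_m^2\le C\varepsilon^2\big(e^{-\gamma t}+\nu^{-3}e^{-t/\nu}\big),\tag{8}$$
$$\int_0^\infty\Big[\omega\big(\|u\|_{m+1}^2+\|\nabla_Rg\|_m^2\big)+e^{t/(2\nu)}\big(\|\eta\|_m^2+\nu^2\|\mathbb Qu\|_{m+1}^2\big)\Big]dt\le C\varepsilon^2.\tag{9}$$

**Theorem 2.** *Assume in addition (H′). Then (4) has a unique global solution. If $\bar v_0=0$, then*
$$\|\mathbb P(\rho u)-v\|_{m-1}^2+\|u-v\|_{m-1}^2+\|g-h\|_{m-1}^2\le C\varepsilon^2\big(\nu^{-1}e^{-\gamma t}+\nu^{-3}e^{-t/\nu}\big).\tag{10}$$
*For arbitrary $\bar v_0$, (10) holds with $(v,h)$ replaced by its Galilean transform*
$$\big(v(t,x+t\bar v_0)-\bar v_0,\ h(t,x+t\bar v_0,R)\big).$$

To recover (5) and (6), take $\delta\le1$, $\tilde c\le1/4$ and $\nu\ge1/\gamma$. Considering $t\le\nu$ and $t>\nu$ separately gives
$$e^{2\tilde ct/\nu}\le\omega,\qquad a\le C\omega,\qquad b\le C\min\{\nu e^{\gamma t},\nu^2e^{t/(2\nu)}\}.$$
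Also $\|\mathbb P(\rho u)\|_m\le C\|u\|_m$. Hence (7)–(9) imply (5), and (10) implies (6). In particular, the whole velocity obeys a better bound than the one obtained in [7] for the momentum.

**A necessary correction to (6).** The means of $\rho u$ and $v$ are conserved, so $\mathbb P(\rho u)-v$ has mean $-\bar v_0$ for all time. Since $b(t)\to\infty$, (6) is false whenever $\bar v_0\neq0$. The printed hypotheses of [7, Theorem 1.2] allow this case. For small $\theta>0$, take
$$\eta_0=\theta\nu^{-1/2}\cos x_1,\qquad u_0=v_0=\big(\theta\cos x_1-\tfrac12\theta^2\nu^{-1/2}\big)e_2,\qquad g_0=0 .$$
Thus Theorem 2 proves (6) in every case in which it is true, and gives the correct statement in the others.

**Why the proof is simpler.** The proof of (5) in [7] estimates four coupled, time-weighted quantities: the basic energy, the potential part, the solenoidal momentum and the density dissipation. It uses six energy identities and a Hardy-type inequality. The momentum estimate is there to control the transport of $\eta$, which requires an $L^1$-in-time bound on the velocity.

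We use only the two inequalities (18) and (19) below. Passing to the effective velocity leaves the pressure as a small forcing term. Dividing (19) by the square root of the energy then produces the first power of the dissipation, which absorbs the transport term directly. No momentum estimate, density–velocity cross term or weighted bootstrap is needed. We also include the construction and uniqueness of solutions, which [7] leaves implicit.

**Credit.** The effective velocity comes from Hoff's effective viscous flux [9] and from Haspot [8]. Danchin [2] uses it in the different regime where both viscosities are large. Dividing by the square root of the energy is familiar from estimates on dyadic blocks [1]. The cancellation between stress and stretching is standard; see [7, 11]. The proof of the weighted Poincaré inequality below follows Dyda and Kassmann [5].

## 2. Preliminaries

For integers $0\le\ell\le m$,
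$$\|f_1f_2\|_\ell\le C\|f_1\|_{\max(\ell,2)}\|f_2\|_\ell,\qquad |\langle u\cdot\nabla f,f\rangle_\ell|\le C\|u\|_{\max(\ell,3)}\|f\|_\ell^2 .\tag{11}$$
These standard bounds follow from Leibniz's rule and the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$. In the second, the term with no derivative on $u$ is first integrated by parts. They remain valid when $f$, or one of $f_1,f_2$, takes values in $L^2_M$.

**Lemma 3.** *If $g\in V$ and $\int_B gM\,dR=0$, then*
$$\|g\|_{L^2_M}\le C\|\nabla_Rg\|_{L^2_M},\qquad \tau(g)=\int_B(\nabla_Rg\otimes R)\,M\,dR .$$

*Proof.* Let $g_*$ be the unweighted average of $g$ on $B_{1/2}$. The ordinary Poincaré inequality gives
$$\int_{B_r}|g-g_*|^2\,dR\le C\int_{B_r}|\nabla_Rg|^2\,dR\qquad(1/2\le r<1).$$
Regard $M$ as a function of the radius, and integrate against $-M'(r)\,dr$. This gives the same inequality on $B$ with the weight $\min\{M,M(1/2)\}$, which is comparable to $M$. Since $\|g\|_{L^2_M}\le\|g-g_*\|_{L^2_M}$, the first claim follows.

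For $\kappa>0$, the function $M_\kappa=(M-\kappa)_+$ is Lipschitz with compact support in $B$. Hence
$$-\int_B gR_j\,\partial_{R_i}M_\kappa\,dR=\int_B(\delta_{ij}g+R_j\partial_{R_i}g)M_\kappa\,dR .$$
Take the trace of this identity with $|g|$ in place of $g$. Monotone convergence shows that $|g||R||\nabla_RM|$ is integrable. We may therefore let $\kappa\to0$ in the identity itself, which gives the second claim. ∎

Since $|R|\le1$ and $\int_B M\,dR=1$, applying the lemma to each Fourier coefficient gives
$$\|g\|_\ell\le C\|\nabla_Rg\|_\ell,\qquad \|\operatorname{div}\tau(g)\|_{\ell-1}\le\|\tau(g)\|_\ell\le\|\nabla_Rg\|_\ell .\tag{12}$$
We shall use that the last two constants equal $1$.

**Lemma 4.** *Let $(u,g)$ and $(v,h)$ satisfy (3). Put $G=g-h$ and $r=\max(\ell+1,3)$, where $0\le\ell\le m$. If $\ell=m$, assume the functions are smooth in $(t,x)$. Then*
$$\frac12\frac d{dt}\|G\|_\ell^2+\|\nabla_RG\|_\ell^2\le\langle\tau(G),\nabla(u-v)\rangle_\ell+C\big(\|u\|_r\|G\|_\ell+\|h\|_r\|u-v\|_{\ell+1}\big)\|\nabla_RG\|_\ell .$$

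*Proof.* Subtract the two equations and test with $G$ in $H^\ell$. The transport terms differ by $u\cdot\nabla G+(u-v)\cdot\nabla h$. The drift terms differ by
$$\nabla(u-v)R+\big(G\,\nabla u+h\,\nabla(u-v)\big)R .$$
By Lemma 3, the term $\nabla(u-v)R$ contributes exactly $\langle\tau(G),\nabla(u-v)\rangle_\ell$. All other terms are bounded by (11) and (12).

For $\ell<m$, the test is legitimate in our solution class. Indeed, $G\in L^2_tH^\ell_x(V)$ and $\partial_tG\in L^2_tH^\ell_x(V')$, so the usual Lions–Magenes energy identity applies. ∎

## 3. The a priori estimate

In this section the functions are smooth in $(t,x)$. Section 4 applies the computation to Galerkin approximations. We assume $\nu\ge\max(1,\mu)$.

### Step 1. The effective velocity

Set
$$z=\nabla\Delta^{-1}(p-\bar p),\qquad w=u-\bar u-z/\nu .$$
Then $\bar w=0$ and $Aw=Au+\nabla p$. The conservation laws $\bar\eta=0$ and $\overline{\rho u}=0$ allow us to recover $u$:
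$$u=w+z/\nu+\bar u,\qquad \bar u=-\overline{\eta\,(w+z/\nu)}.\tag{13}$$
Divide (2) by $\rho$, use $1/\rho=1-\eta/\rho$, and subtract the mean. With $\tau=\tau(g)$, this gives
$$\partial_tw+Aw-\operatorname{div}\tau=N-\bar N,\qquad N=\frac\eta\rho(Aw-\operatorname{div}\tau)-u\cdot\nabla u-\frac1\nu\partial_tz .\tag{14}$$

Define $y,E,D,L\ge0$ by
$$\begin{aligned}
y&=\|\eta\|_m,\\
E^2&=\|w\|_m^2+\langle Aw,w\rangle_{m-1}+\|g\|_m^2+y^2/\nu^2,\\
D^2&=\|Aw\|_{m-1}^2+\|\nabla_Rg\|_m^2+y^2/\nu^2,\\
L&=E+\sqrt\nu\,y .
\end{aligned}$$
We show that $L$ is a Lyapunov function. We work on a time interval where $L\le\sigma$, for a small constant $\sigma$ independent of $\nu$.

Since $\bar w=0$, the formula for $A$ gives, uniformly in $\nu$,
$$\langle Aw,w\rangle_{m-1}\simeq\|w\|_m^2+\nu\|\mathbb Qw\|_m^2,\qquad \|Aw\|_{m-1}\simeq\|w\|_{m+1}+\nu\|\mathbb Qw\|_{m+1}.$$
Since $H^m$ is an algebra and $y$ is small,
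$$\|\eta/\rho\|_m+\|z\|_{m+1}\le Cy,\qquad \|p-\tfrac13-\eta\|_m\le Cy^2 .$$
Together with (12) and (13), these bounds give
$$y/\nu\le E\le CD,\qquad |\bar u|\le CyE,\tag{15}$$
$$\|u\|_m+\sqrt\nu\,\|\mathbb Qw\|_m\le CE,\qquad \|u\|_{m+1}+\nu\|\mathbb Qw\|_{m+1}\le CD.\tag{16}$$
They also show that (H) implies $L(0)\le C\varepsilon$.

By (1), $\partial_tp=-\rho^2\operatorname{div}(\rho u)$, so $\|\partial_tz\|_{m-1}\le C\|u\|_m$. The three terms of $N$ are therefore bounded in $H^{m-1}$ by $CyD$, $CE^2$ and $CE/\nu$. Thus
$$\|N\|_{m-1}\le C(y+E+\nu^{-1})D.\tag{17}$$

### Step 2. The density

By (13), equation (1) reads
$$\partial_t\eta+\nu^{-1}\operatorname{div}z=-\operatorname{div}w-u\cdot\nabla\eta-\eta\operatorname{div}u .$$
Test with $\eta$ in $H^m$. As $\bar\eta=0$,
$$\langle\operatorname{div}z,\eta\rangle_m=\langle p-\tfrac13,\eta\rangle_m\ge y^2-Cy^3 .$$
By (11) and (16),
$$yy'+y^2/\nu\le Cy^3/\nu+CDy/\nu+CDy^2 .$$
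Since $y/\nu\le D$, we obtain the first inequality:
$$\boxed{\,y'+y/\nu\le C(y+\nu^{-1})D.\,}\tag{18}$$

Here and below, differential inequalities hold almost everywhere. Division by $y$ or $E$ is harmless. Both are locally Lipschitz, their derivatives vanish almost everywhere on their zero sets, and $E=0$ implies $D=0$.

### Step 3. The velocity and the polymer

Test (14) with $(1-\Delta)w+Aw$ in $H^{m-1}$. This test function has mean zero and $H^{m-1}$ norm at most $CD$. Dropping the term $\langle Aw,w\rangle_m\ge0$, we get
$$\begin{aligned}&\frac12\frac d{dt}\big(\|w\|_m^2+\langle Aw,w\rangle_{m-1}\big)+\|Aw\|_{m-1}^2\\&\qquad\le-\langle\tau,\nabla w\rangle_m+\langle\operatorname{div}\tau,Aw\rangle_{m-1}+CD\|N\|_{m-1}.\end{aligned}$$
Lemma 4 with $\ell=m$ and $(v,h)=(0,0)$ gives
$$\frac12\frac d{dt}\|g\|_m^2+\|\nabla_Rg\|_m^2\le\langle\tau,\nabla u\rangle_m+CED^2 .$$
From (18) and $y/\nu\le D$,
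$$\frac12\frac d{dt}\frac{y^2}{\nu^2}+\frac{y^2}{\nu^2}\le CD\,\frac y\nu .$$

Add these three inequalities. By (12), the stress terms satisfy
$$\langle\tau,\nabla(u-w)\rangle_m=\nu^{-1}\langle\tau,\nabla z\rangle_m\le CDy/\nu,$$
$$\langle\operatorname{div}\tau,Aw\rangle_{m-1}\le\|\nabla_Rg\|_m\|Aw\|_{m-1}\le\tfrac12D^2 .$$
Using (17), we find
$$(E^2)'+D^2\le C(\sigma+\nu^{-1})D^2+CDy/\nu .$$
For small $\sigma$ and large $\nu$, Young's inequality gives the second inequality:
$$\boxed{\,(E^2)'+\tfrac12D^2\le Cy^2/\nu^2.\,}\tag{19}$$

### Step 4. The Lyapunov function

Divide (19) by $2E$. By (15), $D^2/E\ge cD$ and $y^2/(\nu^2E)\le y/\nu$. Hence
$$E'+cD\le Cy/\nu .$$
Adding $\sqrt\nu$ times (18) gives
$$L'+cD+\nu^{-1/2}y\le C(\sigma+\nu^{-1/2})D+C\nu^{-1}y .$$
Fix $\sigma$ small and $\nu_0$ large, so that the right side is at most $\frac12(cD+\nu^{-1/2}y)$ and $cD\ge E/\nu$. Then
$$L'+\frac{L}{2\nu}\le0 .$$
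Choose $\varepsilon_0$ so that $L(0)<\sigma$. Then $L$ can never reach $\sigma$, and
$$E(t)+\sqrt\nu\,y(t)\le C\varepsilon e^{-t/(2\nu)}.\tag{20}$$

### Step 5. The rates

Fix a small $\gamma>0$ such that $4\gamma E^2\le D^2$, as (15) allows, and take $\nu_0\ge2/\gamma$. Let $q>0$ be locally Lipschitz, with $q(0)=1$ and $q'\le\gamma q$. Multiply (19) by $q$, insert (20) and integrate:
$$q(t)E(t)^2+\int_0^tqD^2\,ds\le C\varepsilon^2\Big(1+\nu^{-3}\int_0^tq(s)e^{-s/\nu}ds\Big).$$
The choices $q=e^{\gamma t}$ and $q=\omega$ give, respectively,
$$E(t)^2+\int_0^te^{-\gamma(t-s)}D(s)^2\,ds\le C\varepsilon^2\big(e^{-\gamma t}+\nu^{-3}e^{-t/\nu}\big),\tag{21}$$
$$\int_0^\infty\omega D^2\,dt\le C\varepsilon^2.\tag{22}$$

Since $\mathbb Qu=\mathbb Qw+z/\nu$, (16) gives $\sqrt\nu\|\mathbb Qu\|_m\le CL$ and $\nu\|\mathbb Qu\|_{m+1}\le C(D+y)$. So (20) gives (7), and (21) gives (8). Finally, (9) follows from (22), the bound $e^{t/(2\nu)}\le\omega$, and
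$$\int_0^\infty e^{t/(2\nu)}y^2\,dt\le C\varepsilon^2\nu^{-1}\int_0^\infty e^{-t/(2\nu)}dt\le C\varepsilon^2 .$$

## 4. Existence and uniqueness

We complete the proof of Theorem 1 by the Galerkin method.

**Approximation.** Let $J_n$ be the Fourier truncation to $|\xi|\le n$. Choose increasing finite-dimensional spaces $V_n$ whose union is dense in $\{\phi\in V:\int_B\phi M\,dR=0\}$. We seek $\eta,w,g$ in the range of $J_n$, with $\bar\eta=0$, $\bar w=0$ and $g$ taking values in $V_n$.

Define $z=J_n\nabla\Delta^{-1}(p-\bar p)$, and define $u$ by (13). Impose (1), (14) and (3) after applying $J_n$, with $\phi\in V_n$ in (3). Once $\partial_tz$ is expressed through the equation for $\eta$, this is a smooth system of ordinary differential equations on $\{\rho>0\}$. Its data are the orthogonal projections of $(\eta_0,w_0,g_0)$, using the $L^2_M$ projection in $R$. These projections do not increase $L(0)$.

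Section 3 applies to this system. Its test functions $\eta$, $(1-\Delta+A)w$ and $g$ lie in the Galerkin spaces, so the projections disappear from the energy identities. The bounds on $z$ and $\partial_tz$ persist because $J_n$ is a contraction on each $H^\ell$. Thus the approximations are global and satisfy (20)–(22) uniformly in $n$.

**Passage to the limit.** Fix $\nu$ and $T$. The sequences $\eta_n,w_n$ are bounded in $L^\infty_tH^m$, and their time derivatives are bounded in $L^2_tH^{m-1}$. By the Rellich and Arzelà–Ascoli theorems, a subsequence converges in $C([0,T];H^{m-1})$. Then $z_n$, $u_n$ and $1/\rho_n$ converge there too. We may also assume that $w_n$ converges weakly in $L^2_tH^{m+1}$ and $g_n$ converges weakly in $L^2_tH^m_x(V)$.

Each product in the equations has at most one factor that converges only weakly. A diagonal subsequence therefore gives a global solution of (1), (3), (13), (14) with the prescribed data. It satisfies (20)–(22) by lower semicontinuity.

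Equation (14) says that (2) holds up to a term $\rho\,\beta(t)$ with $\beta(t)\in\mathbb R^3$. Taking the mean and using (1) gives $\beta=\frac d{dt}\overline{\rho u}$. This vanishes by (13), so (2) holds.

**Continuity in time.** Since $w\in L^2_tH^{m+1}$ and $\partial_tw\in L^2_tH^{m-1}$, we have $w\in C_tH^m$ (see [6, §5.9]).

For $|\alpha|\le m$, let $f=\partial_x^\alpha\eta$ and $X=L^2_x$, or let $f=\partial_x^\alpha g$ and $X=L^2_x(V)$. In both cases $f\in L^2_tX$ and $\partial_tf+u\cdot\nabla f\in L^2_tX'$. Let $S_\kappa$ be mollification in $x$. Since $\nabla u$ is bounded, Friedrichs' commutator lemma gives $[u\cdot\nabla,S_\kappa]f\to0$ in $L^2_tH^0$. The energy identity for $S_\kappa f-S_{\kappa'}f$ then shows that $S_\kappa f$ is Cauchy in $C_tH^0$. Hence $\eta,g\in C_tH^m$, and $u\in C_tH^m$ by (13).

**Uniqueness.** Let $(\eta_2,u_2,g_2)$ be the solution just constructed, and let $(\eta_1,u_1,g_1)$ be any solution with the same data. Their difference $(\zeta,U,G)=(\eta_1-\eta_2,\,u_1-u_2,\,g_1-g_2)$ satisfies
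$$\partial_t\zeta+\operatorname{div}(\zeta u_1+\rho_2U)=0,$$
$$\rho_1(\partial_tU+u_1\cdot\nabla U)+AU+\nabla(p_1-p_2)-\operatorname{div}\tau(G)=-\zeta(\partial_tu_2+u_2\cdot\nabla u_2)-\rho_1U\cdot\nabla u_2 .$$
Test these equations with $\zeta$ and $U$ in $L^2$, and add Lemma 4 with $\ell=0$. The stress terms cancel. The term $C\|g_2\|_3\|\nabla U\|_0\|\nabla_RG\|_0$ is absorbed by the dissipation, because $\|g_2\|_3\le C\varepsilon$.

For $Z=\|\zeta\|_0^2+\|\sqrt{\rho_1}U\|_0^2+\|G\|_0^2$, Young's inequality now gives
$$Z'\le C_T\big(1+\|\partial_tu_2\|_{L^\infty}\big)Z\quad\text{on }[0,T],$$
where $C_T$ depends on the two solutions. Since $\partial_tu_2\in L^2_tH^{m-1}\subset L^1_tL^\infty$, Gronwall's lemma gives $Z=0$. This proves Theorem 1. ∎

## 5. The incompressible limit

We now prove Theorem 2. The Galilean transform preserves (4). It also preserves (H′), because $\mathbb P(\rho_0u_0)$ has mean zero and removing a mean does not increase any $H^\ell$ norm. So we may assume $\bar v_0=0$, and hence $\bar v=0$.

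**The limit system.** Put
$$E_*^2=\|v\|_m^2+\|h\|_m^2,\qquad D_*^2=\mu\|\nabla v\|_m^2+\|\nabla_Rh\|_m^2 .$$
Test (4) with $v$ in $H^m$, and add Lemma 4 for the pairs $(v,h)$ and $(0,0)$. The stress terms cancel, leaving
$$\tfrac12(E_*^2)'+D_*^2\le CE_*D_*^2 .$$
For small $\varepsilon$, this gives $E_*\le C\varepsilon$ and $\int_0^\infty D_*^2\,dt\le C\varepsilon^2$. The arguments of Section 4, with $\rho\equiv1$ and divergence-free velocities, then give a unique global solution with these bounds.

**The difference.** We compare $v$ with $\mathbb Pw$. Put
$$d=u-\mathbb Pw=\mathbb Qw+z/\nu+\bar u .$$
Then $\mathbb P(\rho u)-\mathbb Pw=\mathbb P(d+\eta u)$. By (15), (16) and $y\le\nu^{-1/2}$,
$$\|d\|_m+\|\mathbb P(\rho u)-\mathbb Pw\|_m\le C\big(\nu^{-1/2}E+y/\nu\big).\tag{23}$$
By (20) and (21), the square of this quantity is bounded by the right side of (10). It therefore suffices to prove the same bound for
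$$W=\|U\|_{m-1}^2+\|G\|_{m-1}^2,\qquad U=\mathbb Pw-v,\quad G=g-h .$$
Note that $u-v=U+d$. Also $W(0)\le C\varepsilon^2/\nu$, by (H′) and (23).

Apply $\mathbb P$ to (14), which removes $\partial_tz$, and subtract (4):
$$\partial_tU-\mu\Delta U=\mathbb P\Big[\operatorname{div}\tau(G)-(u\cdot\nabla u-v\cdot\nabla v)+\frac\eta\rho\big(Aw-\operatorname{div}\tau(g)\big)\Big]-\bar N .$$
In $H^{m-1}$, the second term in the bracket is bounded by $C\varepsilon\|U+d\|_m$, and the third by $CyD$.

Test in $H^{m-1}$ with $U$, which is divergence free and has mean zero. Add Lemma 4 with $\ell=m-1$. The stress terms sum to $\langle\tau(G),\nabla d\rangle_{m-1}$. With $K^2=\mu\|\nabla U\|_{m-1}^2+\|\nabla_RG\|_{m-1}^2$, we obtain
$$\tfrac12W'+K^2\le C\varepsilon K^2+C\big(\|d\|_m+yD\big)K .$$

By (12) and $\bar U=0$, we have $W\le CK^2$. So we may suppose that $\gamma$ was fixed small enough that $\gamma W\le K^2$. For small $\varepsilon$, Young's inequality, (15) and (23) give
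$$W'+\gamma W\le C\big(\nu^{-1}D^2+\nu^{-2}y^2\big).$$
Integrating, and using (21) for $D$ and (20) for $y$, we conclude that
$$W(t)\le C\varepsilon^2\big(\nu^{-1}e^{-\gamma t}+\nu^{-3}e^{-t/\nu}\big).$$
This proves Theorem 2. ∎

## References

1. R. Danchin, *Global existence in critical spaces for compressible Navier–Stokes equations*, Invent. Math. 141 (2000), 579–614.
2. R. Danchin, *High viscosity limit for the multi-dimensional compressible Navier–Stokes equations*, arXiv:2603.15209.
3. R. Danchin and P. B. Mucha, *Compressible Navier–Stokes system: large solutions and incompressible limit*, Adv. Math. 320 (2017); arXiv:1603.07213.
4. R. Danchin and S. Wang, *Exponential decay results for compressible viscous flows with vacuum*, arXiv:2311.01072.
5. B. Dyda and M. Kassmann, *On weighted Poincaré inequalities*, Ann. Acad. Sci. Fenn. Math. 38 (2013); arXiv:1209.3125.
6. L. C. Evans, *Partial Differential Equations*, 2nd ed., American Mathematical Society, 2010.
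7. J. Gao, J. Wu, Z. Yao and R. Yu, *Incompressible limit for the 3D compressible FENE dumbbell model*, arXiv:2507.03533.
8. B. Haspot, *Existence of global strong solutions in critical spaces for barotropic viscous fluids*, Arch. Ration. Mech. Anal. 202 (2011); arXiv:1005.0706.
9. D. Hoff, *Global solutions of the Navier–Stokes equations for multidimensional compressible flow with discontinuous initial data*, J. Differential Equations 120 (1995), 215–254.
10. Z. Luo, W. Luo and Z. Yin, *Global strong solutions and optimal $L^2$ decay to the compressible FENE dumbbell model*, arXiv:2107.08646.
11. N. Masmoudi, *Well-posedness for the FENE dumbbell model of polymeric flows*, Comm. Pure Appl. Math. 61 (2008), 1685–1714.
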